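# The Exact Range of the Tsallis q-Triplet of an Intermittent Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract**

*The Tsallis q-triplet of a time series is obtained from its multifractal spectrum, its increments and its autocorrelation. Observations have suggested the ordering $q_{sen}<1<q_{stat}<q_{rel}$, and several identities among the indices have been conjectured. We determine exactly which triplets an intermittent record can have in the scaling limit, without assuming any dynamical model. The admissible set is given by explicit inequalities, and each of its points is realized by an explicit record. It follows that $q_{sen}<1$, $q_{stat}>5/3$ and $q_{rel}>2$, that $q_{stat}<q_{rel}$ can fail precisely when $q_{rel}<3$, and that no algebraic identity links the indices. We also prove that q-Gaussian increments exclude every strictly concave mass exponent. The bounds are compared with eighteen published triplets.*

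**Keywords:** *Tsallis statistics, q-triplet, Multifractal spectrum, Intermittency, q-Gaussian distribution.*

## 1. Introduction

Tsallis [1] proposed that a complex system is characterized by three indices, which describe its sensitivity, its stationary state and its relaxation. Burlaga and Viñas [2] showed how to extract all three from a single record of the solar wind. Pavlos et al. [3] applied this procedure to eighteen physiological, geophysical and astrophysical records. Their main finding is that all the triplets satisfy $q_{sen}<1<q_{stat}<q_{rel}$.

Theoretical work has concentrated on identities. Tsallis, Gell-Mann and Sato [4] proposed $q_{rel}+1/q_{sen}=2$ and $q_{stat}+1/q_{rel}=2$. Combinatorial relations [5] and Möbius generalizations [6, 7] followed. How many indices are independent, and what connects them, are listed as open questions in [6, 8]. To our knowledge, the set of triplets that a record can produce has not been determined.

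Here we determine it. For a positive intermittent record that scales over its whole length, a triplet occurs if and only if

$$q_{rel}>2,\qquad 3-q_{rel}<q_{sen}<\frac{q_{rel}}{2(q_{rel}-1)},\tag{1}$$

$$\frac{2}{q_{stat}-1}+\frac{2-q_{sen}}{q_{rel}-1}<3,\qquad \frac{5q_{rel}-2}{3q_{rel}-2}\le q_{stat}<3 .\tag{2}$$

We also solve the problem for records containing many integral scales, and for signed signals analysed through their dissipation.

Several ingredients are known. The link between the correlation exponent and the dimension $D_2$ goes back to Yaglom [9] and to Cates and Deutsch [10]. Bounds between Rényi dimensions were given by Beck [11]. The necessity of (1) is essentially a translation of these facts into Tsallis indices. Piecewise linear scaling exponents are known for independent or rapidly mixing heavy-tailed data [12, 13], and the threshold $q=5/3$ appears in that setting in [14]. Our treatment of long records follows the mixed asymptotics of [15], and our construction uses Pólya's decomposition of a convex function into triangles [16]. The new results are the inequalities that couple $q_{stat}$ to the other two indices, the proof that the list of inequalities is complete, and a rigidity theorem for the spectrum under arbitrary dependence.

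Section 2 defines the indices. Section 3 states and proves the results. Section 4 compares them with the triplets of [3], and Section 5 discusses their scope.

## 2. Theoretical Concepts

### 2.1 Records and the scaling limit

Let $L=2^n$ be the integral scale, measured in sampling steps. A record is a list $Z_1,\dots,Z_N$ of positive numbers, with indices taken modulo $N$ and with $N$ a multiple of $L$. We consider sequences of records with

$$n\to\infty,\qquad \ln N/\ln L\to1+\chi,\qquad 0\le\chi<\infty .$$

Thus $\chi=0$ means that scaling extends over essentially the whole record. Brackets $\langle\cdot\rangle$ denote the average over $i$.

We write $A\lesssim B$ if $A\le L^{o(1)}B$, and $A\approx B$ if both $A\lesssim B$ and $B\lesssim A$. The $o(1)$ is uniform in box sizes, widths, lags and amplitudes, but may depend on fixed parameters such as a moment order. The relation $\approx$ expresses agreement of slopes on a log-log plot.

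### 2.2 The q-triplet of a record

We put the procedure of [2, 3] in asymptotic form.

**a. The index $q_{sen}$.** For $K=1,2,4,\dots,L$, divide the record into boxes of length $K$ and put $v=K/L$. The box masses and the partition function per integral scale are

$$P_l=\frac1{L\langle Z\rangle}\sum_{i\in \text{box }l}Z_i,\qquad \Gamma_p(K)=\frac LN\sum_lP_l^{\,p}.$$

**(H1)** For every real $p$, $\Gamma_p(K)\approx v^{\tau(p)}$ with $\tau(p)$ finite, and $d:=\tau(2)=D_2$ satisfies $0<d<1$. The spectrum $f(\alpha)=\inf_p[p\alpha-\tau(p)]$ vanishes at both ends of the interval $\{f\ge0\}=[a,b]$.

The condition $d<1$ is what we mean by intermittency, and $d>0$ excludes atoms. The index is defined by the Lyra–Tsallis formula [17]:

$$\frac1{1-q_{sen}}=\frac1a-\frac1b .\tag{3}$$

**b. The index $q_{rel}$.** Let $C(k)$ be the autocorrelation coefficient of the record, and put $\mu=1/(q_{rel}-1)>0$.

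**(H2)** For some $\theta\in(0,1)$, $C(k)\approx(1+k)^{-\mu}$ for $0\le k\le L^\theta$.

This holds in particular if $C(k)$ follows the q-exponential $e_{q_{rel}}^{-k/t_0}=(1+k/(\mu t_0))^{-\mu}$.

**c. The index $q_{stat}$.** Let $\Delta_i=Z_{i+1}-Z_i$, and let $T(x)$ be the fraction of $i$ with $|\Delta_i|>x$. For $1<q_{stat}<3$, let $\xi$ have density proportional to $e_{q_{stat}}^{-x^2}$. Its tail $G(x)=\mathrm{Prob}(|\xi|>x)$ is asymptotic to a constant times $x^{-\kappa}$, where

$$\kappa=\frac{3-q_{stat}}{q_{stat}-1}.$$

**(H3)** For some scale $\sigma=\sigma_n$, the empirical distribution of $\Delta_i/\sigma$ converges weakly to that of $\xi$, and $T(\sigma x)\lesssim x^{-\kappa}$ for $x\ge1$.

So the observed tail may be cut off, but it may not rise above the fitted one by a power of $L$.

## 3. Theoretical Predictions for the q-Triplet

### 3.1 The admissible region

Define

$$\nu=\frac{2\mu}{\min(2,\,1+\mu+\chi)}.$$

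**Theorem 1.** *Fix $\chi\ge0$ and $1<q_{stat}<3$. A sequence of records satisfying (H1)–(H3) with indices $(q_{sen},q_{stat},q_{rel})$ exists if and only if the following three conditions hold.*

- **(A)** $q_{rel}>2$ *and* $3-q_{rel}<q_{sen}<q_{rel}/[2(q_{rel}-1)]$.
- **(B)** $\kappa\,q_{sen}<1$.
- **(C)** $\kappa<2-\mu(2-q_{sen})$ *if* $q_{sen}\le\nu$, *and* $\kappa\le2-\nu$ *if* $q_{sen}>\nu$.

*Condition (A) follows from (H1) and (H2) alone. For every admissible triplet and every $t_0>0$, the records can be chosen so that, for some $\theta,\theta'>0$,*

$$\frac{C(k)}{e_{q_{rel}}^{-k/t_0}}\to1\quad(0\le k\le L^\theta),\qquad \frac{T(\sigma x)}{G(x)}\to1\quad(0\le x\le L^{\theta'}),\tag{4}$$

*uniformly in these ranges.*

For $\chi=0$ we have $\nu=2/q_{rel}$ and $\mu(2-\nu)=\nu$. In each case of (C), the stated inequality then implies the other one, and (B) follows from (A) and (C). This gives (1) and (2). The region for $\chi=0$ is contained in the region for every $\chi$.

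**Theorem 2.** *Under (H1) and (H3) there is $h\ge0$ such that*

$$\tau(p)=(1+h)p-1\qquad(0\le p\le\kappa).$$

*If $q_{stat}\le2$, then $h=0$.*

### 3.2 Three scaling lemmas

In this subsection and the next we normalize $\langle Z\rangle=1$. Let $Z^{(K)}_i$ be the mean of $Z$ over the box containing $i$. Then (H1) gives

$$\langle (Z^{(K)})^p\rangle=v^{1-p}\,\Gamma_p(K)\approx(L/K)^{\eta(p)},\qquad \eta(p):=p-1-\tau(p).\tag{5}$$

**Lemma 1.** *Under (H1), $\tau$ is concave and nondecreasing, $d/2\le a\le d$, and $1<b<\infty$.*

*Proof.* Hölder's inequality makes $\tau$ concave. Since $\tau(0)=-1$ and $\tau(1)=0$, we have $\tau(p)\le p-1$ outside $(0,1)$. For $p\ge1$, merging boxes gives $\Gamma_p(1)\le\Gamma_p(L)\approx1$, so $\tau(p)\ge0$. A concave function bounded below on $[1,\infty)$ is nondecreasing.

By the definition of $f$,

$$a=\sup_{p>0}\frac{\tau(p)}p,\qquad b=\inf_{p<0}\frac{\tau(p)}p .$$

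Taking $p=2$ gives $a\ge d/2$. We have $\tau\le0$ on $(0,1]$, $\tau\le d$ on $[1,2]$, and $\tau(p)\le(p-1)d$ for $p\ge2$. Hence $a\le d$.

For $p<0$ we have $\tau(p)/p\ge1+1/|p|$, so $1\le b\le-\tau(-1)$. Suppose that $\tau(p_0)<p_0-1$ for some $p_0<0$. The chord from $p_0$ to $0$ then has a slope $s>1$, and $\tau(p)/p\ge s$ for $p\le p_0$. This gives $b>1$. So $b=1$ would force $\tau(p)=p-1$ for $p\le0$. Concavity would then give $\tau(p)\le p-1$ everywhere and $f(1)\ge1$, contrary to $f(b)=0$. ∎

**Lemma 2.** *Under (H1) and (H2), $\mu=1-d$.*

*Proof.* Let $K\approx L^\theta$ be a power of two not exceeding $L^\theta$, and put $S_i=Z_i+\dots+Z_{i+K-1}$. Each such window lies in two adjacent boxes of length $K$. It also contains the box of length $K/2$ that follows the one in which it starts. Hence

$$\tfrac14K^2\langle(Z^{(K/2)})^2\rangle\le\langle S^2\rangle\le4K^2\langle(Z^{(K)})^2\rangle .$$

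By (5) and $d<1$, $\mathrm{Var}\,S\approx K^2(L/K)^{1-d}$ and $\mathrm{Var}\,Z\approx L^{1-d}$. On the other hand, (H2) gives

$$\mathrm{Var}\,S=\mathrm{Var}\,Z\sum_{|k|<K}(K-|k|)\,C(|k|)\approx L^{1-d}K^{2-\min(\mu,1)}.$$

Thus $\min(\mu,1)=1-d<1$. ∎

**Lemma 3.** *Under (H1), if $p>0$ and $\eta(p)\ne0$, then $\langle|\Delta|^p\rangle\approx L^{\eta(p)}$.*

*Proof.* The upper bound follows from $|\Delta_i|\le\max(Z_i,Z_{i+1})$.

For the lower bound, $|Z_i-Z_i^{(K)}|$ is at most the sum of $|\Delta|$ over the box. Hence

$$\langle|Z-Z^{(K)}|^p\rangle\le K^{\max(p,1)}\langle|\Delta|^p\rangle .$$

Take $K\approx L^\delta$ with $\delta>0$ small. By (5), the ratio of the $p$-th moments of $Z$ and $Z^{(K)}$ tends to $0$ or $\infty$. Since $x^p\le2^p(y^p+|x-y|^p)$ for $x,y\ge0$, the larger of the two moments is eventually at most $2^{p+1}\langle|Z-Z^{(K)}|^p\rangle$. Therefore $\langle|\Delta|^p\rangle\gtrsim L^{\eta(p)-\delta\max(p,1)}$, and $\delta$ is arbitrary. ∎

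### 3.3 Necessity of the inequalities

Under (H3), a fixed positive fraction of the increments exceed $\sigma$ in modulus. Since $\langle|\Delta|\rangle\le2$, this gives $\sigma=O(1)$, and so

$$T(x)\lesssim x^{-\kappa}\qquad(x\ge1).\tag{6}$$

This is the only consequence of (H3) needed for the necessity of (A)–(C).

The following notation will also be used in Section 3.4:

$$\bar\kappa(\alpha)=2-\frac{\mu}{1-\alpha},\quad a_0=\max\Big(0,\frac{d-\chi}2\Big),\quad a_\nu=1-\frac1{2-\nu},\quad a_*=1-\frac1{2-q_{sen}} .$$

With $\mu=1-d$, the function $\bar\kappa$ decreases on $[0,d]$, and

$$\bar\kappa(a_0)=2-\nu,\qquad\bar\kappa(d/2)=\frac1{1-d/2},\qquad\bar\kappa(d)=1 .$$

Hence $d/2\le a_\nu<1/2$. If $\varphi=2\alpha-d$, then $\bar\kappa(\alpha)=(1-\varphi)/(1-\alpha)$. This is the value of $p$ at which the lines $p-1$ and $\alpha p-\varphi$ cross.

**Proof of (A).** For $0<a<1$, equation (3) holds with some $b\in(1,\infty)$ exactly when $q_{sen}<1$ and

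$$a_*<a<1-q_{sen}.\tag{7}$$

Lemma 1 therefore gives $a_*<d$ and $d/2<1-q_{sen}$. By Lemma 2, $d=1-\mu\in(0,1)$. These statements are (A).

**Proof of (B).** For $\kappa\le1$ it follows from $q_{sen}<1$. Let $\kappa>1$ and $1<p<\kappa$. Then $\eta(p)\ge0$, while (6) gives $\langle|\Delta|^p\rangle\lesssim1$. Lemma 3 forces $\eta(p)=0$. So

$$\tau(p)=p-1\qquad(1\le p\le\kappa),\tag{8}$$

and $a\ge1-1/\kappa$. Together with (7), this gives (B).

**Proof of (C).** We locate the amplitude that carries the variance. By Lemmas 2 and 3, $\langle\Delta^2\rangle\approx L^\mu$. Also

$$\langle\Delta^2\rangle\le1+\sum_{j\ge0}4^{j+1}T(2^j),$$

and only $O(n)$ terms are nonzero, because $|\Delta|\le N$. Together with Chebyshev's inequality, this yields $x\in[1,N]$ with $x^2T(x)\approx L^\mu$. Along a subsequence we may write

$$x\approx L^{1-\alpha},\qquad T(x)\approx L^{\varphi-1},\qquad\varphi=2\alpha-d .$$

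Each increment exceeding $x$ has an endpoint where $Z>x$. Thus $\langle Z^p\rangle\ge x^pT(x)/2$, which means

$$\tau(p)\le\alpha p-\varphi\qquad(p>0).\tag{9}$$

Taking $p=1$ gives $\alpha\le d$, and letting $p\to\infty$ gives $\alpha\ge0$. Since $T(x)\ge1/N$, we also have $\varphi\ge-\chi$. So $a_0\le\alpha\le d$. Now (6) gives $\kappa(1-\alpha)\le1-\varphi$, that is,

$$\kappa\le\bar\kappa(\alpha)\le\bar\kappa(a_0)=2-\nu .\tag{10}$$

This settles the case $q_{sen}>\nu$.

Suppose that $q_{sen}\le\nu$, or equivalently $a_*\ge a_\nu$. If $\varphi<0$, then $\min(p-1,\alpha p-\varphi)/p$ is largest at $p=\bar\kappa(\alpha)$. This gives $a\le1-1/\bar\kappa(\alpha)\le a_\nu$, contradicting (7). Hence $\varphi\ge0$, and (9) gives $a\le\alpha$. Therefore

$$\kappa\le\bar\kappa(a)<\bar\kappa(a_*)=2-\mu(2-q_{sen}).\qquad∎$$

**Proof of Theorem 2.** The function $\eta$ is convex, with $\eta(0)=\eta(1)=0$. If $\kappa>1$, it vanishes on $[1,\kappa]$ by (8), whose proof did not use (H2). By convexity it vanishes on $[0,\kappa]$.

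If $\kappa\le1$, then either $\eta=0$ on $[0,1]$ or $\eta<0$ on $(0,1)$. In the second case, (H3) gives $\langle|\Delta|^p\rangle\approx\sigma^p$ for $0<p<\kappa$. By Lemma 3, $\eta(p)/p=\lim\ln\sigma/\ln L=:-h$ does not depend on $p$. For $\kappa=1$ this case is excluded by continuity at $p=1$. ∎

### 3.4 Realization of every admissible triplet

Assume (A)–(C), and put $d=1-\mu$. We build a record $Z=B+U+V+Y$. The background $B$ fixes $b$, the pulses $U$ fix the autocorrelation, the pulses $V$ fix $a$, and the noise $Y$ fixes the distribution of increments.

**a. Choice of exponents.** We choose two pairs, $(\alpha,\varphi)$ with $\varphi=2\alpha-d$, and $(a,0)$. One of them is called the leading pair $(\alpha_1,\varphi_1)$.

*Case I: $q_{sen}>\nu$.* Take $\alpha=a_0$, so that $\varphi\le0$. The interval $[\max(d/2,1-1/\kappa),\,a_\nu]$ is nonempty by (C). Its left end is below $1-q_{sen}$ by (A) and (B), and its right end is above $a_*$. Choose $a$ in this interval satisfying (7), and let $(a,0)$ be the leading pair. Note that

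$$\kappa(a-\alpha)\le\bar\kappa(\alpha)(a_\nu-\alpha)=-\varphi .$$

*Case II: $q_{sen}\le\nu$.* Here $d/2\le a_*<\min(d,1-q_{sen})$ and $\kappa<\bar\kappa(a_*)$. Choose $a_*<a<\alpha<\min(d,1-q_{sen})$ with $\kappa\le\bar\kappa(\alpha)$. Then $\varphi>0$, and we let $(\alpha,\varphi)$ be the leading pair. Note that

$$\kappa(\alpha-a)\le2(\alpha-a)\le\varphi,\qquad\kappa\le\bar\kappa(d/2)\le1/(1-a).$$

In both cases define $b\in(1,\infty)$ by (3). Each of the two pairs $(\alpha',\varphi')$ satisfies

$$\begin{gathered}\alpha'\ge0,\qquad\alpha'>\varphi',\qquad-\chi\le\varphi'\le\varphi_1,\qquad2\alpha'-\varphi'\ge d,\\ \kappa(1-\alpha')\le1-\varphi',\qquad\varphi'-\kappa\alpha'\le\varphi_1-\kappa\alpha_1 .\end{gathered}\tag{11}$$

Put $\rho=1-\varphi_1\in(0,1]$, $\beta=(1-\alpha_1)/\rho$ and $\theta=\rho/2$. Then

$$\tfrac12<\beta<1,\qquad\kappa\beta\le1,\qquad\rho(2\beta-1)\le\mu .$$

**b. Triangular decomposition of the q-exponential.** Let $c(k)=e_{q_{rel}}^{-k/t_0}$, and let $\ell$ be the largest power of two not exceeding $L/n^3$. Define nodes by $w_0=0$ and $w_{j+1}=w_j+1+\lfloor w_j/n\rfloor$. Let $J$ be the last index with $w_J\le\ell/n$. Then $J=O(n^2)$, and each $K\in[1,L]$ has a node $w_j\le K$, $1\le j\le J$, with $w_j\approx K$.

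Let $\tilde c$ interpolate $c$ linearly between the nodes, with slope $-s_j$ on $[w_{j-1},w_j]$. The mean value theorem for divided differences gives

$$\gamma_j:=s_j-s_{j+1}=\tfrac12(w_{j+1}-w_{j-1})\,c''(x_j)\approx w_j^{-1-\mu}$$

for some $x_j\in(w_{j-1},w_{j+1})$. Comparing slopes, we obtain for $0\le k\le w_J$

$$\sum_{j=1}^J\gamma_j(w_j-k)_+=\tilde c(k)-c(w_J)-s_{J+1}(w_J-k).$$

The subtracted terms total at most $(1+\mu)c(w_J)\approx L^{-\mu}$. At integers, $\tilde c/c=1+O(1/n)$. So, uniformly for integers $0\le k\le L^\theta$,

$$\sum_{j=1}^J\gamma_j(w_j-k)_+=(1+o(1))\,c(k).\tag{12}$$

**c. The record.** Take $N=L\lceil L^\chi\rceil$. The record begins with $2J+1$ zones of length $\Lambda=\ell N/L$. Together they contain $O(N/n)$ sites.

*Background.* The first zone consists of $N/L$ copies of the staircase

$$B_i=\big(2^{\lceil\log_2i\rceil}/\ell\big)^{b-1},\qquad i=1,\dots,\ell .$$

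Elsewhere $B=1$.

*Pulses.* Each node $w_j$, $1\le j\le J$, has two zones. One carries $m_j$ rectangular pulses of width $w_j$ and height $H_j$, where

$$m_j=\big\lceil(\Lambda/L)(L/w_j)^\varphi\big\rceil,\qquad H_j=(NL^\mu\gamma_j/m_j)^{1/2}.$$

These pulses form $U$. The other zone carries $N/L$ pulses of width $w_j$ and height $n^{-2}(L/w_j)^{1-a}$. These form $V$. A zone with $m$ pulses is divided into $m$ slots of length $\lfloor\Lambda/m\rfloor$, and each pulse is placed in the middle of its slot.

Write $u=w_j/L$, and let $(\alpha',\varphi')$ be $(\alpha,\varphi)$ for $U$ and $(a,0)$ for $V$. Since $\varphi'\ge-\chi$, each zone has

$$\text{number of pulses}\approx\frac NLu^{-\varphi'},\qquad\text{height}\approx u^{\alpha'-1},\qquad\text{slot length}\approx Lu^{\varphi'} .\tag{13}$$

Each slot has length at least $\frac14\min(\ell,Lu^{\varphi'})$. This is $\gtrsim L^\rho$, and its ratio to $w_j$ tends to infinity uniformly in $j$. So for large $n$ each pulse has an empty margin longer than $L^\theta$ on both sides.

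*Noise.* Put $M=\lfloor\ell^\rho\rfloor$ and $\sigma=M^{\beta-1/\kappa}/n$. Define quantiles $g_j$ by $G(g_j)=j/(M+1)$, for $j=1,\dots,M$. Fill the rest of the record with as many consecutive blocks of length $2M$ as possible. Put $Y=\sigma g_j$ at site $2j-1$ of each block, and $Y=0$ at all other sites. Since $g_j=O((M/j)^{1/\kappa})$ and $\kappa\beta\le1$, at site $i$ of a block we have

$$Y_i=O\big(n^{-1}(M/i)^\beta\big).\tag{14}$$

We have $\langle B\rangle=1-o(1)$ and $\langle Y\rangle=O(1)$. Each pulse zone contributes $\approx u^{\alpha'-\varphi'}\le1$ to the mean. Hence $\langle Z\rangle\approx1$, and the normalization of the box masses can be ignored.

**d. The autocorrelation.** Let $0\le k\le L^\theta$. Because of the margins, no pulse overlaps another pulse or the noise after a shift by $k$. By (12),

$$\langle U_iU_{i+k}\rangle=L^\mu\sum_j\gamma_j(w_j-k)_+=(1+o(1))L^\mu c(k).$$

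Since $1-2a\le\mu$,

$$\langle V_iV_{i+k}\rangle\le n^{-4}\sum_{w_j>k}(L/w_j)^{1-2a}=O(n^{-2})\Big(\frac L{1+k}\Big)^\mu .$$

For the noise we use (14) and $\frac12<\beta<1$. Pairs in the same block contribute $O(n^{-2})(M/(1+k))^{2\beta-1}$, and pairs in adjacent blocks contribute $O(1)$. As $M/(1+k)\le(L/(1+k))^\rho$ and $\rho(2\beta-1)\le\mu$, the total is $o(L^\mu c(k))$.

All terms involving $B\le1$ are $\lesssim1$, and so is $\langle Z\rangle^2$. The covariance is therefore $(1+o(1))L^\mu c(k)$. This proves the first limit in (4), and hence (H2).

**e. The increments.** Each block produces the increments $+\sigma g_j$ and $-\sigma g_j$ once for each $j$. The blocks cover a fraction $1-o(1)$ of the record. So the empirical distribution of $\Delta/\sigma$ converges to the q-Gaussian. The blocks contribute $(1-o(1))(G(x)+O(1/M))$ to $T(\sigma x)$, and never more than $2G(x)$.

The other nonzero increments fall into $O(n^2)$ groups. The edges in one pulse zone have frequency $F\approx L^{-1}u^{-\varphi'}$ and size $H\approx u^{\alpha'-1}$. The steps of $B$ obey the same upper bounds with $u=1$. Since $1/L\le u\le1$, (11) gives

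$$F\lesssim L^{-\rho},\qquad FH^\kappa\lesssim L^{-1+\varphi_1+\kappa(1-\alpha_1)}\approx\sigma^\kappa .$$

The second bound shows that each group contributes $\lesssim x^{-\kappa}$ to $T(\sigma x)$, which proves (H3). The first bound, together with $M\approx L^\rho$, gives the second limit in (4) for any $\theta'<\rho/\kappa$.

**f. The spectrum.** We treat three ranges of $p$.

*Range $p\ge1$.* The record is a sum of $O(n^2)$ nonnegative components. So $\Gamma_p$ is $\approx$ the largest of their partition functions. The background contributes $\approx v^{p-1}$.

For one pulse zone we use $\Gamma_p\le(\max P_l)^{p-1}\Gamma_1$, with $\Gamma_1\approx u^{\alpha'-\varphi'}$. If $v\le u$, then $\max P_l\lesssim vu^{\alpha'-1}$, and

$$\Gamma_p\lesssim v^{p-1}u^{\alpha'p-\varphi'-(p-1)}\le\max(v^{p-1},v^{\alpha'p-\varphi'}).$$

If $v\ge u$, a box meets $\lesssim1+vu^{-\varphi'}$ pulses, each of mass $\approx u^{\alpha'}$. Since $\alpha'p-\varphi'\ge\alpha'-\varphi'>0$,

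$$\Gamma_p\lesssim u^{\alpha'p-\varphi'}+v^{p-1}u^{(\alpha'-\varphi')p}\le v^{\alpha'p-\varphi'}+v^{p-1}.$$

Conversely, take a node $w_j\le K$ with $w_j\approx K$. Each of its pulses has at least half its mass in one box. Superadditivity of $x^p$ then gives $\Gamma_p\gtrsim v^{\alpha'p-\varphi'}$.

For the noise, $Y^{(K)}=O(1)$ if $K>M$. If $K\le M$, split off the first $K$ sites of each block. By (14), these meet a fraction $O(K/M)$ of the boxes, where their box mean is $O((M/K)^\beta)$. Applying Jensen's inequality to the remaining sites, we get

$$\langle(Y^{(K)})^p\rangle\lesssim(M/K)^{\beta p-1}+\frac1M\sum_{K<i\le2M}(M/i)^{\beta p}\lesssim1+(M/K)^{\beta p-1}.$$

Since $M/K\le v^{-\rho}$, the noise contributes $\lesssim v^{p-1}+v^{\alpha_1p-\varphi_1}$. Altogether,

$$\tau(p)=\min(p-1,\ \alpha p-\varphi,\ ap)\qquad(p\ge1).$$

*Range $0\le p\le1$.* Here $\langle B\rangle\le\langle(Z^{(K)})^p\rangle\le\langle Z\rangle^p$. So $\tau(p)=p-1$.

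*Range $p<0$.* Jensen's inequality gives $\Gamma_p\gtrsim v^{p-1}$. If $K\le\ell$, the first box of each staircase has mass $\approx v^b$, and its $l$-th box has mass $\gtrsim v^bl^{\,b-1}$. Boxes outside the first zone have mass $\gtrsim v$. Hence

$$v^{bp}\lesssim\Gamma_p\lesssim v^{p-1}+v^{bp}\sum_{l\le1/v}l^{(b-1)p}\lesssim v^{p-1}+v^{bp}.$$

If $K>\ell$, then $v\approx1$ and all masses are $\gtrsim1$, so $\Gamma_p\approx1$. Thus $\tau(p)=\min(p-1,bp)$.

We conclude that $\tau(2)=\min(1,d,2a)=d$. The supremum of $\tau(p)/p$ over $p>0$ equals $a$ and is attained. In Case I it is attained at $p=1/(1-a)\le\bar\kappa(\alpha)$, and in Case II at all large $p$. The infimum over $p<0$ equals $b$ and is attained at all large $|p|$. Hence $\{f\ge0\}=[a,b]$ and $f(a)=f(b)=0$. This proves (H1) and completes the proof of Theorem 1. ∎

### 3.5 Signed signals

For a signed signal $X$, the multifractal measure is often built from a dissipation $Z_i=|X_{i+1}-X_i|^r$, with $r>0$.

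**Theorem 3.** *Impose (H1) and (H2) on this $Z$, and (H3) on the increments of $X$. The attainable triplets are exactly those satisfying (A)–(C) with $\kappa$ replaced by $\kappa/r$.*

*Proof.* Normalize $\langle Z\rangle=1$. Weak convergence gives $\sigma=O(1)$, so the fraction of sites with $Z_i>x$ is $\lesssim x^{-\kappa/r}$. The increments of $Z$ then satisfy (6) with exponent $\kappa/r$, and the proofs of (A)–(C) apply.

Conversely, carry out Section 3.4 with $\kappa/r$ in place of $\kappa$, and omit $Y$. Outside the zones, replace $B=1$ by the periodic sequence $g_1^r,g_1^r,\dots,g_n^r,g_n^r$, where now $G(g_j)=j/(n+1)$. These values are all $\approx1$, so (H1) and (H2) are unaffected.

Define $X_{i+1}-X_i=(-1)^iZ_i^{1/r}$ for $i=1,\dots,N$, and take $\sigma=1$. The increments converge weakly to the q-Gaussian. The pulses of one zone cover a fraction $\approx u^{1-\varphi'}$ of the sites, and there $Z\approx u^{\alpha'-1}$. The tail bound in (H3) follows from $(\kappa/r)(1-\alpha')\le1-\varphi'$, which is part of (11). ∎

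### 3.6 The ordering and the number of independent indices

**Corollary.** *Under (H1)–(H3), for every $\chi$:*

1. *$q_{sen}<1$, $q_{stat}>5/3$, $q_{rel}>2$ and $q_{sen}+q_{rel}>3$.*
2. *The ordering $q_{sen}<1<q_{stat}<q_{rel}$ holds whenever $q_{rel}\ge3$ or $q_{stat}\le2$. For each $q_{rel}\in(2,3)$ there are records that violate it.*
3. *No nonzero polynomial in the three indices vanishes on all attainable triplets.*

*Proof.* Item 1 follows from (A) and from (10), which gives $\kappa<2$. The first part of item 2 follows from $q_{stat}<3$ and $q_{rel}>2$.

If $2\le q_{stat}<3$, then $\kappa\le1$. In that case (A) implies (B) and (C), because $q_{sen}<1$, $\mu(2-q_{sen})<1$ and $\nu<1$. So every such $q_{stat}$ can be combined with every pair $(q_{sen},q_{rel})$ allowed by (A). The interval in (A) is nonempty for all $q_{rel}>2$. This gives the violations, for example $(0.7,\,2.8,\,2.5)$. It also shows that the region has interior points, which proves item 3. ∎

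## 4. Comparison with the Observations

Table 1 substitutes the central values from Table 1 of [3] into (1) and (2). The lower bound on $q_{stat}$ given by (2) is

$$q^-_{stat}=1+\frac2{3-\max\{\mu(2-q_{sen}),\,2/q_{rel}\}} .$$

"Marginal" means that the triplet enters the region when its entries are moved within their quoted errors.

| Record | $q_{sen}$ | Interval (1) | $q_{stat}$ | $q^-_{stat}$ | Position |
|---|---|---|---|---|---|
| Heart rate | −0.772 | (−0.32, 0.72) | 1.26 | 2.11 | outside |
| EEG | −0.451 | (−7.43, 0.55) | 1.63 | 1.73 | marginal |
| Interevent times | 0.370 | (0.11, 0.76) | 2.28 | 1.94 | inside |
| Magnitudes | −0.183 | (−4.53, 0.58) | 1.77 | 1.75 | inside |
| Temperature | 0.407 | (−5.87, 0.56) | 1.89 | 1.72 | inside |
| Rainfall | 0.444 | (−3.04, 0.60) | 2.21 | 1.75 | inside |
| Storm $B_z$ | 0.341 | (−3.45, 0.59) | 2.05 | 1.74 | inside |
| Storm $V_x$ | 0.516 | (0.70, 0.88) | 1.98 | 2.08 | outside |
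| Storm $E_y$ | 0.685 | (−0.95, 0.67) | 2.49 | 1.80 | marginal |
| Storm electrons | −0.838 | (−10.19, 0.54) | 2.15 | 1.72 | inside |
| Storm protons | 0.533 | (−6.13, 0.56) | 2.49 | 1.72 | inside |
| Magnetic cloud | 0.484 | (−29.25, 0.52) | 2.02 | 1.68 | inside |
| Sunspots | 0.368 | (−2.67, 0.61) | 1.53 | 1.76 | outside |
| Flares | 0.308 | (−2.33, 0.62) | 1.87 | 1.77 | inside |
| Solar protons | 0.951 | (0.52, 0.84) | 2.31 | 1.91 | outside |
| Solar electrons | 0.860 | (0.42, 0.82) | 2.13 | 1.90 | marginal |
| White dwarf | −0.568 | (−4.71, 0.57) | 1.64 | 1.76 | outside |
| Cosmic rays | −0.441 | (−190.3, 0.50) | 1.44 | 1.67 | outside |

***Table 1:*** *The triplets of [3] and the admissible region for $\chi=0$.*

All eighteen records have $q_{rel}>2$, as the theory requires. Nine triplets lie inside the region and three are marginal. The other six lie outside for every $\chi$. Under the convention of Theorem 3 with $r=2$, the EEG, sunspot, white dwarf and cosmic ray triplets move inside.

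The bounds can also check published values. For the storm electrons, [3] gives $q_{sen}=-0.838$ in its table and $0.912$ in a figure caption. Only the first value is compatible with (A).

This comparison is indicative only. The theorems are asymptotic, several of the signals are signed, and [3] does not specify the measure from which each spectrum was computed.

## 5. Summary and Discussion

The ordering observed in [3] has been replaced by necessary and sufficient conditions on the triplet. For intermittent positive records, its inequalities $q_{sen}<1<q_{stat}$ are theorems, and they strengthen to $q_{sen}<1$ and $q_{stat}>5/3$. The inequality $q_{stat}<q_{rel}$ is guaranteed for $q_{rel}\ge3$ and can fail for every smaller admissible value.

For triplets measured in this way, the question of [6, 8] has a definite answer: there are three independent indices, constrained only by (A)–(C). Identities such as those of [4] can describe particular systems, but they do not follow from the three scaling laws. Triplets defined from a dynamical system by other procedures, such as that of the Feigenbaum point, are outside the scope of this result.

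Theorem 2 also affects the interpretation of the fits. The p-model [18] and the Arimitsu–Arimitsu spectrum [19], both used in [3], have strictly concave mass exponents. Neither can hold in the scaling limit for a record whose increments satisfy (H3). Simultaneous agreement with such a spectrum and with a q-Gaussian must therefore come from a finite scaling range, or from applying the two fits to different quantities. Condition (A) does not involve (H3) and still applies to records with these spectra.

The records of Section 3.4 are synthetic. They show that no further constraint can be deduced from the three laws, and they are not proposed as physical models. Which part of the region a given plasma or seismic system occupies remains a question about its dynamics.

## References

[1] C. Tsallis, Physica A 340 (2004) 1.

[2] L.F. Burlaga, A.F. Viñas, Physica A 356 (2005) 375; arXiv:physics/0507212.

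[3] G.P. Pavlos, L.P. Karakatsanis, M.N. Xenakis, A.E.G. Pavlos, A.C. Iliopoulos, D.V. Sarafopoulos, *Tsallis Non-Extensive Statistics. Theory and Applications*, arXiv preprint (March 2012).

[4] C. Tsallis, M. Gell-Mann, Y. Sato, Proc. Natl. Acad. Sci. USA 102 (2005) 15377.

[5] H. Suyari, T. Wada, Physica A 387 (2008) 71; arXiv:cond-mat/0702103.

[6] C. Tsallis, *Statistical mechanics for complex systems: On the structure of q-triplets*, arXiv:1607.07097.

[7] J.-P. Gazeau, C. Tsallis, *Möbius transforms, cycles and q-triplets in statistical mechanics*, arXiv:1911.00594.

[8] C. Tsallis, *Some open points in nonextensive statistical mechanics*, arXiv:1102.2408.

[9] A.M. Yaglom, Sov. Phys. Dokl. 11 (1966) 26.

[10] M.E. Cates, J.M. Deutsch, Phys. Rev. A 35 (1987) 4907.

[11] C. Beck, Physica D 41 (1990) 67.

[12] H. Nakao, Phys. Lett. A 266 (2000) 282.

[13] D. Grahovac, N.N. Leonenko, Chaos Solitons Fractals 65 (2014) 78.

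[14] S. Drożdż, J. Kwapień, P. Oświęcimka, R. Rak, EPL 88 (2009) 60003; arXiv:0907.2866.

[15] E. Bacry, A. Gloter, M. Hoffmann, J.-F. Muzy, Ann. Appl. Probab. 20 (2010) 1729.

[16] G. Pólya, *Remarks on characteristic functions*, Proc. First Berkeley Symp. Math. Statist. Probab. (1949) 115.

[17] M.L. Lyra, C. Tsallis, Phys. Rev. Lett. 80 (1998) 53.

[18] C. Meneveau, K.R. Sreenivasan, Phys. Rev. Lett. 59 (1987) 1424.

[19] T. Arimitsu, N. Arimitsu, J. Phys. A 33 (2000) L235.
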